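\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cromb}{cr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\PGL}{PGL}

\title{Positive Geometry of Plane Configurations from Concurrent Secants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuhrs and Lisitsyn proved that $\Gr_{3,n}$ with its full Pl\"ucker boundary is a positive arrangement exactly for $n\le9$, and they found its combinatorial rank. They also showed that the canonical forms of the regions span all logarithmic forms for seven points but not for eight. We give elementary proofs of these results by forgetting one point at a time. The proofs use no finite fields, no tropical geometry, no classification of matroids and no computer. They also determine the real combinatorial rank for eight points, which was left open. It is $1\,114\,800$.
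\end{abstract}

\maketitle

\section{Introduction}

Brown and Dupont attach two Hodge-theoretic invariants to a variety with a boundary divisor, the \emph{genus} $g$ and the \emph{combinatorial rank} $\cromb$ \cite{BD}. In genus zero each relative cycle has a canonical form, and $\cromb$ is the dimension of the space of logarithmic top forms. Sturmfels and Telen call a pair of genus zero that satisfies mild reality conditions a \emph{positive arrangement}. The canonical forms of its real regions span a space whose dimension is the \emph{real combinatorial rank} $\cromb_\R$ \cite{ST}.

Let $Z_{3,n}\subset\Gr_{3,n}$ be the union of all Pl\"ucker divisors. Up to a torus factor, its complement is the space $\cX_n$ of $n$ labeled points in $\PP^2$, no three collinear, modulo $\PGL_3$. Kuhrs and Lisitsyn \cite{KL} studied the three invariants of this pair, motivated by questions of Cachazo, Early and Zhang \cite{CEZ}. We reprove all their main theorems on it. Their results on smaller boundaries and polytopes are a separate topic, which we do not treat.

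\subsection*{The combinatorial rank}

The principal result is the following.

\begin{maintheorem}[\cite{KL}]\label{thm:A}
For $n=6,7,8,9$ the pair $(\Gr_{3,n},Z_{3,n})$ is a positive arrangement. Its combinatorial ranks are, respectively,
\[
126,\qquad 7470,\qquad 1\,116\,480,\qquad 392\,936\,880 .
\]
\end{maintheorem}

The proof in \cite[\S3]{KL} applies a comparison theorem of Katz to the formulas for $\#\cX_n(\mathbb F_q)$ of Glynn \cite{Glynn} and of Iampolskaia, Skorobogatov and Sorokin \cite{ISS}. These formulas come from a recursion over all linear spaces on $n$ points. There are $384$ of them for $n=9$, and \cite{KKLPW} runs the recursion by computer.

We compute the Hodge numbers directly over $\C$. The fiber of $\cX_{n+1}\to\cX_n$ is the complement of the secants of $n$ points. It changes when three disjoint secants become concurrent, and for six points this happens on the complement of eleven planes in $\PP^3$. This observation settles $n\le8$ quickly. Nine points need three further integrals, which we evaluate by counting punctures on lines and conics. That takes more room than quoting \cite{ISS}, but nothing is left to an outside enumeration.

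Forgetting a point is an old device. It underlies \cite{Glynn}, and it is used for the Euler characteristic of $\cX_n$ in \cite{CUZ,ABFKST}. Our simplification is to compute moments of the number of concurrences, so that the strata of the forgetful map never have to be listed.

\subsection*{The real combinatorial rank}

The same eleven planes control the regions.

\begin{maintheorem}\label{thm:B}
For $n=6,7$ the two ranks of $(\Gr_{3,n},Z_{3,n})$ agree. For $n=8$,
\[
\cromb_\R(\Gr_{3,8},Z_{3,8})=\cromb(\Gr_{3,8},Z_{3,8})-1680=1\,114\,800 .
\]
\end{maintheorem}

The case $n=6$ is in \cite{ST,HPP}. The proof for $n=7$ in \cite[\S4]{KL} uses initial degenerations, chirotropical Dressians and the rank of a $27\,240\times211\,365$ matrix. For $n=8$ it is shown there that the ranks differ by at least $840$, and the exact value is left open. We use deletion and restriction instead. For hyperplane arrangements this method is classical, see \cite[\S2]{Yoshinaga}.

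\subsection*{Ten and more points}

The range in Theorem~\ref{thm:A} is sharp.

\begin{maintheorem}[\cite{KL}]\label{thm:C}
The pair $(\Gr_{3,n},Z_{3,n})$ has positive genus for all $n\ge10$.
\end{maintheorem}

Here we keep the strategy of \cite[\S5]{KL}, but replace their K3 surface by an explicit plane cubic. It comes from the configuration of $11$-torsion points, whose realizations are studied in \cite{BR,Baker}. A role for elliptic curves at ten points was announced in \cite{Isham}.

\subsection*{Organization}

Section~\ref{sec:background} fixes the tools. Theorem~\ref{thm:A} is proved in Section~\ref{sec:eight} for $n\le8$ and in Section~\ref{sec:nine} for $n=9$. Sections~\ref{sec:real} and~\ref{sec:ten} prove Theorems~\ref{thm:B} and~\ref{thm:C}, and neither depends on Section~\ref{sec:nine}.

\section{Background}\label{sec:background}

We recall the invariants and encode two of them in an additive invariant $e$, against which one can integrate.

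\subsection{Genus and the two ranks}

We write $H_k$ for Borel--Moore homology with rational coefficients. For a smooth variety $V$ of pure dimension $d$ put
\[
K(V)=\gr^W_0H_d(V(\C)),\qquad \cromb(V)=\dim K(V),\qquad g(V)=\sum_{p>0}h^{-p,0}\bigl(H_d(V(\C))\bigr).
\]
If $V$ is defined over $\R$, the orientable components of $V(\R)$ form a basis of $H_d(V(\R))$. Let $R(V)$ be the image of this group in $K(V)$, and put $\cromb_\R(V)=\dim R(V)$. These are the invariants of any compact pair with open part $V$, since in genus zero the canonical form map identifies $K(V)\otimes\C$ with the logarithmic top forms \cite{BD}.

A pair of an irreducible projective variety and a divisor is a positive arrangement if the open part is smooth of genus zero, and the variety and all components of the divisor are real and have smooth real points \cite[Def.~6.2]{ST}. The Grassmannian is smooth, and it and its Pl\"ucker divisors contain dense real Schubert cells. So for $(\Gr_{3,n},Z_{3,n})$ only the genus is in question.

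\subsection{Integration}

For a complex variety $V$ let
\[
e(V)=\sum_{k,p}(-1)^k\,h^{p,0}\bigl(H^k_c(V)\bigr)\,T^p\ \in\ \Z[T].
\]
This specialization of the Hodge--Deligne polynomial is additive over stratifications and multiplicative, and $e(\A^1)=0$. Hence $e(\PP^k)=1$. Removing $r$ points from $\A^1$ gives $e=-r$, and removing them from $\PP^1$ gives $e=1-r$. The next observation is also the starting point of \cite[\S3]{KL}.

\begin{lemma}\label{lem:e}
Let $V$ be smooth and affine of pure dimension $d$. Then $\cromb(V)$ is the constant term of $(-1)^de(V)$, and $g(V)$ is the sum of the other coefficients. In particular, for a smooth divisor $Z\subset V$,
\begin{equation}\label{eq:genus}
g(V\setminus Z)=g(V)+g(Z).
\end{equation}
\end{lemma}

\begin{proof}
The space $V$ has the homotopy type of a complex of dimension at most $d$ \cite{AF}, so $H^k_c(V)=0$ for $k<d$ by Poincar\'e duality. For $k>d$ the Hodge types $(p,q)$ of $H_c^k(V)$ have $q\ge k-d>0$ \cite[Thm.~8.2.4]{Deligne}. So only $H^d_c(V)$, the dual of $H_d(V)$, contributes to $e(V)$. For \eqref{eq:genus} note that $Z$ and $V\setminus Z$ are affine.
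\end{proof}

Fixing the first four points as a projective frame gives an isomorphism $\Gr_{3,n}\setminus Z_{3,n}\cong\cX_n\times\Gm^{n-1}$ over $\R$, and $\cX_n$ is smooth and affine of even dimension $2n-8$. We have $e(\Gm)=-1$, and each real half-line spans $K(\Gm)$. By Lemma~\ref{lem:e} and the K\"unneth formula, all three invariants may be computed on $\cX_n$. Thus \emph{Theorem~\ref{thm:A} says that $e(\cX_6),\dots,e(\cX_9)$ are the four listed integers}.

For a constructible function $f\colon V\to\Z$ put $\int_Vf=\sum_rr\,e(f^{-1}(r))$. This is linear in $f$. We use the following rule throughout.

\begin{lemma}\label{lem:fubini}
Let $S$ be a variety and $P$ a product of projective spaces. Consider subvarieties of $S\times P$ cut out, locally on $S$, by equations that are each linear in one factor of $P$ and independent of the others. If $f$ is a polynomial in their indicator functions, then $\int_{S\times P}f=\int_{s\in S}\int_Pf(s,\cdot)$.
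\end{lemma}

\begin{proof}
These subvarieties are closed under intersection, so we may take $f$ to be one indicator function. Stratify $S$ so that the linear systems have constant rank. Over each stratum the subvariety is empty, or Zariski locally trivial with a product of projective spaces as its fiber.
\end{proof}

\section{Genus and combinatorial rank up to eight points}\label{sec:eight}

We first express $e(\cX_{n+1})$ as an integral over $\cX_n$. We then describe the locus where three secants concur.

\subsection{Forgetting a point}

A \emph{secant} of $P=(P_1,\dots,P_n)\in\cX_n$ is a line $P_iP_j$. Two secants are \emph{disjoint} if they share no marked point. Let $t(P)$ and $t'(P)$ be the numbers of concurrent triples and quadruples of pairwise disjoint secants. So $t=0$ for $n\le5$ and $t'=0$ for $n\le7$. The fiber $F_P$ of $\cX_{n+1}\to\cX_n$ is the complement of the secants in $\PP^2$.

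\begin{lemma}\label{lem:fiber}
For $n=4,5,6,7,8$ we have $e(F_P)=c_n-t(P)+t'(P)$, with $c_n=6,21,55,120,231$.
\end{lemma}

\begin{proof}
We have $e(F_P)=1-\binom n2+\sum(r-1)$, summed over the points that lie on $r\ge2$ secants. The marked points contribute $n(n-2)$. The secants through any other point are disjoint, so $r\le4$ and $r-1=\binom r2-\binom r3+\binom r4$. These points therefore contribute $3\binom n4-t+t'$.
\end{proof}

In particular $e(\cX_5)=6$ and $e(\cX_6)=126$.

\subsection{Three concurrent secants}

Label six points by $P_i^\pm$ with $i\in\Z/3$. Let $D\subset\cX_6$ be the locus where the three secants $P_i^+P_i^-$ pass through a point $O$. Take $O=(0,0,1)$, and give the three lines the directions $v_1,v_2,v_3\in\R^2$, with $v_1+v_2+v_3=0$ and $\det(v_1,v_2)=1$. Write $P_i^\pm=(v_i,h_i\pm\alpha_i)$ and $s=h_1+h_2+h_3$. For a sign vector $\eps$ put
\[
L(\eps)=s+\eps_1\alpha_1+\eps_2\alpha_2+\eps_3\alpha_3 .
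\]

\begin{lemma}\label{lem:D}
\begin{enumerate}
\item $D$ is the set of $(s:\alpha_1:\alpha_2:\alpha_3)\in\PP^3$ with all $\alpha_i\ne0$ and all $L(\eps)\neq0$.
\item The twelve secants that miss $O$ form $30$ disjoint pairs. Their intersection points are seen from $O$ in the directions of the $24$ \emph{edge vectors} and the $6$ \emph{face vectors}
\[
L(\eps)\,v_{i+1}+L(\eps')\,v_{i+2},\qquad \alpha_{i+2}\,v_{i+1}\pm\alpha_{i+1}\,v_{i+2},
\]
where $\eps$ and $\eps'$ differ exactly in position $i$. We call $i$ the \emph{type} of the vector.
\item On $D$ we have $t=1+p+2q$. Here $p$ counts those of the six planes $\alpha_i=\pm\alpha_j$ that contain the point, and $q$ does the same for the four quadrics obtained from
\[
J:\quad s^2=\alpha_1^2+\alpha_2^2+\alpha_3^2-2(\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1)
\]
by changing signs of the $\alpha_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
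(1) The vectors $P_1^{\eps_1},P_2^{\eps_2},P_3^{\eps_3}$ have sum $L(\eps)\,O$ and determinant $L(\eps)$. The remaining coordinate changes rescale the last coordinate and add to it a linear form in the first two. The quotient by them is the stated subset of $\PP^3$.

(2) Fix $\eps_2,\eps_3$ and put $L^\pm=L(\pm,\eps_2,\eps_3)$. The identities
\begin{align*}
L^-P_1^++(L^--L^+)P_2^{\eps_2}&=L^+P_1^-+(L^+-L^-)P_3^{\eps_3},\\
\alpha_3P_2^+-\alpha_2P_3^+&=\alpha_3P_2^--\alpha_2P_3^-
\end{align*}
exhibit two intersection points, with directions $L^+v_2+L^-v_3$ and $\alpha_3v_2-\alpha_2v_3$. The others follow by cyclic shifts and by exchanging $P_i^+$ with $P_i^-$.

(3) Six of the fourteen other triples of disjoint secants contain some $P_i^+P_i^-$. Such a triple is concurrent when its face vector is parallel to $v_i$, that is, when $\alpha_{i+1}=\pm\alpha_{i+2}$. The remaining eight arise by sign changes from
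\begin{equation}\label{eq:triple}
P_1^+P_2^-,\qquad P_2^+P_3^-,\qquad P_3^+P_1^- .
\end{equation}
The first of these lines meets the other two in the directions $L({+}{-}{+})v_2+L({-}{-}{+})v_3$ and $L({+}{+}{-})v_3+L({+}{-}{-})v_1$. So the lines concur if and only if
\begin{equation}\label{eq:J}
2\alpha_2\,L({+}{-}{+})+L({-}{-}{+})\,L({+}{-}{-})=0,
\end{equation}
which expands to the equation of $J$. Changing all three signs preserves $J$, so each quadric belongs to two triples. (This is Pappus's theorem.)
\end{proof}

All planes and quadrics are understood as subsets of $D$. We scale so that $2\alpha_1=1$, and put $a=L({+}{-}{+})$, $b=1-a$, $\beta=2\alpha_2$ and $\gamma=-2\alpha_3$. The eight values of $L$ are $\{a,-b\}+\{0,\beta\}+\{0,\gamma\}$. Hence
\begin{equation}\label{eq:chart}
D=\bigl\{(a,\beta,\gamma):\ a\notin\{0,1\},\quad \beta,\gamma\notin\{0,-a,b\},\quad \beta+\gamma\notin\{-a,b\}\bigr\}.
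\end{equation}
Equation \eqref{eq:J} becomes $a\beta=b(a+\gamma)$. Its solutions are $\beta=bb'$, $\gamma=-aa'$ with $a'+b'=1$, and \eqref{eq:chart} gives
\begin{equation}\label{eq:Jchart}
J=\bigl\{(a,a'):\ a,a'\notin\{0,1\},\quad ab'\ne1,\quad a'b\ne1\bigr\}.
\end{equation}
The two removed curves $ab'=1$ and $a'b=1$ are copies of $\A^1\setminus\{0,1\}$. They meet in the two non-real points with $a'=a$ and $a^2-a+1=0$.

\begin{proof}[Proof of Theorem~\ref{thm:A} for $n\le8$]
In \eqref{eq:chart} the pairs $(a,\beta)$ form a surface with $e=(-2)(-3)=6$. The coordinate $\gamma$ avoids $0,-a,b,-a-\beta,b-\beta$. These are five values, except on the curves $\beta=\pm1$, where they are four. Each of the two curves has $e=-3$. So $e(D)=-30-3-3=-36$, and the plane $\beta=1$ has $e=(-3)(-4)=12$. By \eqref{eq:Jchart} we have $e(J)=4+2+2+2=10$. Thus
\[
\int_Dp=72,\qquad\int_Dq=40,\qquad\int_Dt=116 .
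\]
On $\cX_6$ the function $t$ is the sum of the indicator functions of $15$ copies of $D$. So $\int_{\cX_6}t=-540$ and $\int_{\cX_6}t^2=15\cdot116=1740$. A triple of disjoint secants of seven points omits one point, so $\int_{\cX_7}t=7\int_{\cX_6}t\,(55-t)=-220\,080$. Lemma~\ref{lem:fiber} now gives
\[
e(\cX_7)=55\cdot126+540=7470,\qquad e(\cX_8)=120\cdot7470+220\,080=1\,116\,480.\qedhere
\]
\end{proof}

\section{Nine points}\label{sec:nine}

One more step of the recursion needs three further integrals. Let $t_i$ be the value of $t$ after forgetting $P_i$. Let $D'\subset\cX_8$ be the locus where four given disjoint secants concur.

\begin{proposition}\label{prop:three}
We have $\int_{\cX_6}t^3=-1140$, $\ \int_{\cX_7}t_6t_7=125\,610$ and $e(D')=53\,120$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:A} for $n=9$]
The sum $\sum_it_i$ equals $t$ on $\cX_7$ and $2t$ on $\cX_8$. Eight points have $105$ quadruples of disjoint secants. By Lemma~\ref{lem:fiber},
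\begin{align*}
\int_{\cX_7}t^2&=7\int_{\cX_6}t^2(55-t)+42\int_{\cX_7}t_6t_7=5\,953\,500,\\
\int_{\cX_8}t&=4\int_{\cX_7}t\,(120-t)=-129\,452\,400,\\
e(\cX_9)&=231\cdot1\,116\,480+129\,452\,400+105\cdot53\,120=392\,936\,880.\qedhere
\end{align*}
\end{proof}

The next three subsections prove the three parts of Proposition~\ref{prop:three}.

\subsection{The third moment for six points}

Two of the six planes meet in $D$ only along the four lines $\alpha_1=\pm\alpha_2=\pm\alpha_3$. There $p=3$, and $s/\alpha_1$ avoids $\pm1,\pm3$. So $\int_Dp(p-1)=4\cdot6\cdot(-4)=-96$.

On $J$ the plane $\alpha_2=\alpha_3$ cuts out $a'=b$ with $a\notin\{0,1,-1,2\}$, so $e=-4$. The plane $\alpha_2=-\alpha_3$ cuts out $a'=b/(b-a)$ with $a\notin\{0,1,\frac12\}$, so $e=-3$. The other three quadrics meet $J$ along the planes $\alpha_i=-\alpha_j$. By symmetry, $\int_Dpq=12\cdot(-7)$ and $\int_Dq(q-1)=12\cdot(-3)$. Therefore
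\begin{align*}
\int_Dt^2&=\int_D\bigl(1+3p+8q+p(p-1)+4pq+4q(q-1)\bigr)\\
&=-36+216+320-96-336-144=-76,
\end{align*}
and $\int_{\cX_6}t^3=15\cdot(-76)=-1140$.

\subsection{The mixed moment for seven points}

Let $P\in\cX_5$ and $Q,Q'\in F_P$. The indicator function of $(P,Q,Q')\in\cX_7$ is
\[
1-\sum_{i=1}^5[P_i,Q,Q'\text{ collinear}]+4\,[Q=Q'].
\]
Let $Y$ be the space of pairs $(P,m)$, where $m$ is a line through $P_5$ and no other marked point. Put $\psi(P)=\int_{F_P}t(P,\cdot)$ and $\varphi(P,m)=\int_{m\cap F_P}t(P,\cdot)$. Then
\begin{equation}\label{eq:mixed}
\int_{\cX_7}t_6t_7=\int_{\cX_5}\psi^2-5\int_Y\varphi^2+4\int_{\cX_6}t^2 .
\end{equation}
A \emph{cevian} joins a diagonal point $P_iP_j\cap P_kP_l$ to the fifth marked point. There are $15$ cevians, counted with multiplicity, and $t(P,Q)$ is the number of them through $Q$. For $(P,m)\in Y$ let $c\in\{0,1,2\}$ be the number of diagonal points of the quadrangle $P_1P_2P_3P_4$ on $m$. Then $e(m\cap F_P)=c-6$.

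\smallskip\noindent\emph{The integral of $\psi^2$.}
Summing $c-6$ over the cevians gives $\psi=2h-75$. Here $h$ counts the incidences of a marked point with a line joining two diagonal points of the other four. Such a line is the polar of the third diagonal point with respect to the conic through $P$. So $h$ is the number of involutions of this conic that preserve the five points.

Each of the $15$ double transpositions is realized on the curve of configurations $\{0,\pm1,\pm x\}\subset\PP^1$, which has $e=-3$. So $\int h=-45$. Two distinct involutions generate a dihedral group of some order $2r$, whose orbits have sizes $2$, $r$ or $2r$. Hence $h\ge2$ occurs only for the fifth roots of unity ($12$ labelings, $h=5$) and for $0,\infty$ with the cube roots of unity ($20$ labelings, $h=3$). So $\int h^2=-45+12\cdot20+20\cdot6=315$, and
\[
\int_{\cX_5}\psi^2=4\cdot315+300\cdot45+75^2\cdot6=48\,510 .
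\]

\smallskip\noindent\emph{Coordinates on $Y$.}
The cevians from $P_5$ contribute $\sigma=c(c-6)$ to $\varphi$. Let $ijkl$ be an ordering of $1234$. The cevian from $P_k$ to $P_5P_j\cap P_iP_l$ meets $m$ in one point. This point lies in $F_P$ unless it lies on $P_iP_j$ or on $P_lP_j$, and it cannot lie on both. Let $\Gamma_{ijkl}\subset Y$ be the locus where it lies on $P_iP_j$, and let $\nu$ be the sum of the indicator functions of these $24$ loci. Then
\[
\varphi=12-\nu+\sigma .
\]
Put $m$ at infinity and $P_5$ in the vertical direction. Then $P_1,\dots,P_4$ have distinct abscissas $x_i$. The configuration is determined by these and by the affine dependence $\sum u_iP_i=0$, in which all $u_i\neq0$. Since $\sum u_i=\sum u_ix_i=0$, up to a common factor
\[
u_i=(x_i-z)\big/\textstyle\prod_{j\ne i}(x_i-x_j)\qquad\text{for a unique }z\in\PP^1\setminus\{x_1,\dots,x_4\}.
\]
With $w=\infty$, this identifies $Y$ with the space of tuples $(x_1,\dots,x_4,w,z)$ in $\PP^1$ modulo $\PGL_2$, where the $x_i$ are distinct and $w,z$ avoid them. So $e(Y)=(-2)(-3)^2=-18$.

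The parallel to $P_iP_j$ through $P_k$ meets $P_iP_l$ in $P_k+\frac{u_j}{u_k}(P_j-P_i)$. The locus $\Gamma_{ijkl}$ is where this point has abscissa $x_j$, that is, where
\[
\frac{(z-x_j)(x_l-x_k)}{(z-x_k)(x_l-x_j)}=\frac{x_k-x_j}{x_k-x_i}.
\]
This says that $z=g_{ijkl}(w)$, where $g_{ijkl}$ is the M\"obius map with $x_i\mapsto x_j\mapsto x_k\mapsto x_l$. Similarly, $P_iP_j\cap P_kP_l$ lies on $m$ when $u_i+u_j=0$. This says that the involution $x_i\leftrightarrow x_j$, $x_k\leftrightarrow x_l$ sends $w$ to $z$.

\smallskip\noindent\emph{The integral of $\varphi^2$.}
Take $(x_1,\dots,x_4)=(\lambda,0,\infty,1)$ and put $y=1-z$. On $\Gamma=\Gamma_{1234}$ we have $w=\lambda/y$, and
\[
\Gamma=\bigl\{(y,\lambda):\ yz\ne0,\ \lambda\notin\{0,1,y,z\}\bigr\},\qquad e(\Gamma)=(-2)(-4)+1=9 .
\]
Relabeling and the exchange $w\leftrightarrow z$ show that $e(\Gamma\cap\Gamma_\pi)$ does not change if the permutation $\pi$ is inverted or conjugated by $4321$. Table~\ref{tab:curves} lists one $\pi\ne1234$ from each class, with the size of the class. Each curve is obtained by solving $z=g_\pi(\lambda/y)$. Its components are smooth and rational, so each has $e=1-\#\{\text{punctures}\}$.

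\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.45}
\[
\begin{array}{c|c|c|l|l|r}
\pi&\#&g_\pi(w)&\Gamma\cap\Gamma_\pi&\text{punctures}&e\\\hline
1243&2&\frac{w-\lambda}{\lambda(w-1)}&\lambda=1+y&y=0,1,\infty,-1&-3\\
1324&1&\frac{\lambda}{\lambda-w}&yz=1\text{ (two lines)}&\lambda=0,1,\infty,y,z\text{ on each}&-8\\
1342&4&\frac{w-1}{w-\lambda}&\lambda=1/(1+z)&z=0,1,\infty,-1;\ z^2+z=1&-5\\
1432&2&\frac{\lambda-1}{w-1}&\lambda=y^2/(2y-1)&y=0,1,\infty,\frac12;\ 3yz=1&-5\\
2143&1&\frac{(1-2\lambda)w+\lambda^2}{\lambda(1-w)}&\lambda=1-yz&y=0,1,\infty;\ yz=1&-4\\
2341&2&\frac{w+\lambda-1}{w}&\lambda=\frac12&y=0,1,\infty,\frac12&-3\\
2413&2&\frac{\lambda((\lambda-2)w+1)}{\lambda-w}&(\lambda-1)^2=yz&\lambda=0,1,\infty\text{ (two each)};\ \lambda=y=\frac12&-6\\
2431&4&\frac{\lambda w-1}{w-1}&\lambda^2-\lambda z=y^2&y=0,1,\infty\text{ (two each)}&-5\\
3412&1&\frac{\lambda(w-\lambda)}{\lambda w-2\lambda+1}&\lambda=\frac12&y=0,1,\infty,\frac12&-3\\
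3421&2&\frac{\lambda(w-1)}{\lambda w-1}&z=\lambda-\lambda^2&\lambda=0,1,\infty;\ \lambda-\lambda^2=1&-4\\
4231&1&\frac{\lambda(w-1)}{w}&\lambda=1\text{ (empty)}&&0\\
4321&1&\frac{\lambda}{1-w}&\lambda=yz&y=0,1,\infty;\ yz=1&-4
\end{array}
\]
\caption{The curves $\Gamma\cap\Gamma_\pi$. The weighted sum of the last column is $-101$.}\label{tab:curves}
\end{table}

It follows that $\int\nu=24\cdot9=216$ and $\int\nu^2=24\,(9-101)=-2208$.

Next, $\sigma=-5c+2\,[c=2]$ and $\sigma^2=25c+14\,[c=2]$. The graph of each of the three involutions has $e=6$, so $\int c=18$. The locus $c=2$ consists of three of the $15$ curves counted by $h$, so it has $e=-9$. Hence $\int\sigma=-108$ and $\int\sigma^2=324$.

The involutions are $\frac\lambda w$, $\frac{\lambda(w-1)}{w-\lambda}$ and $\frac{w-\lambda}{w-1}$. Their graphs meet $\Gamma$ in the curve $y=\frac12$ with $e=-3$, the curve $\lambda=1-yz$ with $e=-4$, and the empty set. The two curves share one point. So $\int\nu\sigma=24\,(35+2)=888$. Altogether
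\[
\int_Y\varphi^2=144\cdot(-18)-24\cdot216-2208-24\cdot108-2\cdot888+324=-14\,028 .
\]
Now \eqref{eq:mixed} gives $\int_{\cX_7}t_6t_7=48\,510+70\,140+6960=125\,610$.

\subsection{Four concurrent secants}

Let $B$ be the space of points of $D$ together with a fourth line $m$ through $O$. So $e(B)=(-36)(-2)=72$. Among the twelve secants that miss $O$, let $\kappa$ be the number of pairs and $\eta$ the number of triples that meet on $m$. At most three of them pass through a point of $m$, so they meet $m$ in $N=12-\kappa+\eta$ points. A point of $D'$ over this is an ordered pair of distinct points of $m\setminus O\cong\A^1$ that avoid these $N$ points. Hence
\begin{equation}\label{eq:four}
e(D')=\int_BN(N+1)=156\cdot72-25\int_B(\kappa-\eta)+\int_B(\kappa-\eta)^2 .
\end{equation}
By Lemma~\ref{lem:D}, $\kappa$ counts the edge and face vectors parallel to $m$. An edge vector is never parallel to a $v_i$, so its locus in $B$ is a copy of $D$. The locus of a face vector is $D$ minus a plane, with $e=-48$. The locus of a triple is a copy of $J$. So
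\[
\int_B\kappa=-24\cdot36-6\cdot48=-1152,\qquad\int_B\eta=80 .
\]

\smallskip\noindent\emph{Pairs of vectors.}
Relabeling permutes the edge vectors transitively. So let $m$ be parallel to
\[
L({+}{-}{+})v_2+L({-}{-}{+})v_3\ =\ av_2-bv_3\ =\ -(v_3+av_1)\ =\ bv_1+v_2,
\]
and use the chart \eqref{eq:chart}. The edge vectors of type $1$ come from the pairs of values $\{a+r,-b+r\}$ of $L$, with $r\in\{0,\beta,\gamma,\beta+\gamma\}$. According to the order of the pair, they are parallel to $m$ when $r=0$ or when $r=b-a$. Those of type $2$ come from the pairs $\{r,r+\beta\}$ with $r\in\{a,-b,a+\gamma,\gamma-b\}$. They are parallel to $m$ when $\beta=-br$ or when $a\beta=br$. The symmetry $(a,b,\beta,\gamma)\mapsto(b,a,-\gamma,-\beta)$ gives the conditions of type $3$. For the face vectors the conditions are $a\beta=\pm b\gamma$, $\gamma=\pm a$ and $\beta=\pm b$.

The conditions $\beta\in\{0,b\}$ and $\gamma\in\{0,-a\}$ never hold on $D$. Recall that $\gamma$ avoids five values, or four if $\beta=\pm1$. So the condition $a=b$ gives $e=(-3)(-5)+2=17$. A condition $\beta=f(a)$ gives $e=5(2+r_0)+r_1$, where $r_0$ and $r_1$ count the $a\ne0,1$ with $f\in\{0,-a,b\}$ and with $f=\pm1$. Each column below occurs twice by the symmetry. A star marks a face vector.
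\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc}
f&b-a&-ab&-b^2/a&b^2&-b\ (*)\\\hline
f\in\{0,-a,b\}&a=\frac12&a=-1&a=\frac12&ab=1&a=\frac12\\
f=\pm1&\text{never}&ab=\pm1&b^2=\pm a&b=-1,\pm\sqrt{-1}&b=-1\\
e&15&19&19&23&16
\end{array}
\]
The condition $a\beta=b(a+\gamma)$ also occurs twice, and it gives $e(J)=10$. The remaining conditions are in Table~\ref{tab:surfaces}. Each is a line with a parameter $u$ over every $a\ne0,1$. So $e$ is twice the generic number of forbidden values of $u$, plus the total drop of this number at special values of $a$.

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.4}\setlength{\arraycolsep}{3.5pt}
\[
\begin{array}{l|c|l|l|l|r}
\text{condition}&\#&(\beta,\gamma)&\text{forbidden }u&\text{drops}&e\\\hline
\beta+\gamma=0&1&(u,-u)&0,\pm a,\pm b&a=\frac12\,[2]&12\\
\beta+\gamma=b-a&1&(u,b-a-u)&0,-a,b,b-a&a=\frac12&9\\
\beta=-b(a+\gamma)&2&(-bu,u-a)&0,\pm1,a,\frac1a,\frac ab&a=-1\,[2];\ a=\frac12;\ a^2=b&17\\
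\beta=b(b-\gamma)&2&(-bu,u+b)&0,-1,-b,\frac ab,-\frac1a&ab=1\,[2]&14\\
a\beta=b(\gamma-b)&2&(bu,au+b)&0,\pm1,-\frac ab,-\frac ba,-\frac1a&a=\frac12\,[2];\ a=-1;\ a^2=b&17\\
a\beta=b\gamma\ (*)&1&(bu,au)&0,\pm1,-a,b,-\frac ab,\frac ba&a=\frac12\,[2];\ ab=1\,[2];&24\\
&&&&a=-1,2;\ a^2=-b^2&\\
a\beta=-b\gamma\ (*)&1&(bu,-au)&0,1,-\frac ab,-\frac ba,\frac a{a-b},\frac b{b-a}&a=\frac12\,[3];\ a^2-b^2=\pm ab&19
\end{array}
\]
\caption{At each listed root the drop is $1$, or the number in brackets.}\label{tab:surfaces}
\end{table}

The other edge vectors thus contribute
\[
17+2(15+19+19+23)+2\cdot10+12+9+2(17+14+17)=306,
\]
and the face vectors contribute $2\cdot16+24+19=75$.

Two face vectors of the same type are never parallel. If two of different types are parallel to $m$, with direction $av_2-bv_3$ and $a+b=1$, then $(\alpha_1,\alpha_2,\alpha_3)=(1,b,a)$ up to scaling and prescribed signs. Then $s$ avoids $0,\pm2,\pm2a,\pm2b$, with a drop of $2$ at each of $a=\frac12,-1,2$. So each of these $24$ ordered pairs has $e=20$. We obtain
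\[
\int_B\kappa^2=-1152+24\cdot306+2\cdot24\cdot75+24\cdot20=10\,272 .
\]

\smallskip\noindent\emph{Triples.}
The locus where the triple \eqref{eq:triple} meets on $m$ is the surface $a\beta=b(a+\gamma)$ above, with coordinates \eqref{eq:Jchart}. On it, one vector of type $1$ is always parallel to $m$. The other conditions of type $1$ that can hold become
\[
a=\tfrac12,\qquad a'=\tfrac12,\qquad a'=b,\qquad a'=a,\qquad a'=a/b,\qquad b'=b/a .
\]
On the first three curves the free coordinate avoids $0,1,-1,2$. On the fourth, $a$ avoids $0,1$ and the roots of $ab=1$. On the last two it avoids $0,1,\frac12$ and the roots of $a^2=-b^2$. The triple is invariant under the cyclic shift of types, so
\[
\int_B\kappa\eta=8\cdot3\,(10-4\cdot4-2\cdot5)=-384 .
\]
The secants \eqref{eq:triple} and the three secants through $O$ are the sides of a hexagon. A second triple meeting on $m$ shares no secant with the first, so it consists of diagonals of this hexagon. The three long diagonals meet in the direction $L({-}{+}{-})v_2+L({+}{+}{-})v_3=-a'v_2+b'v_3$. This is the direction of $m$ on the curve $a'=a$, where $e=-4$.

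One long and two short diagonals cannot meet on $m$. Indeed, with $m$ at infinity we would get two triangles with parallel sides, such that each line joining corresponding vertices is parallel to the opposite side. These three lines would pass through the center of homothety, but they bound a triangle. Hence $\int_B\eta^2=8\,(10-4)=48$.

Thus $\int_B(\kappa-\eta)^2=10\,272+768+48=11\,088$, and \eqref{eq:four} gives
\[
e(D')=11\,232+30\,800+11\,088=53\,120 .
\]
This completes the proof of Proposition~\ref{prop:three}.\qed

\section{The real combinatorial rank}\label{sec:real}

In this section all varieties and open subsets are defined over $\R$. We show that the \emph{defect} $\delta=\cromb-\cromb_\R$ is additive under deletion and restriction, and we apply this to the secants one at a time.

\subsection{Deletion and restriction}

Call a class in $K(V)$ \emph{generically real} if its restriction to some dense Zariski open subset $V'$ lies in $R(V')$.

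\begin{definition}
A smooth affine variety $V$ of pure dimension $d$ is \emph{admissible} if $H_k(V(\R))=0$ for $k\ne d$, and every generically real class of $K(V)$ lies in $R(V)$.
\end{definition}

A real point is admissible with $\delta=0$, and a pair of complex conjugate points is admissible with $\delta=2$. If $V$ is admissible, then $V\times\A^1$ is admissible with $\delta=0$, because $K(V\times\A^1)=0$.

\begin{lemma}\label{lem:delres}
Let $V$ and a divisor $Z\subset V$ be admissible. Then $U=V\setminus Z$ is admissible, and $\delta(U)=\delta(V)+\delta(Z)$.
\end{lemma}

\begin{proof}
The localization sequence of the real points gives $H_k(U(\R))=0$ for $k\ne d$. It maps to the localization sequence of the complex points, and $H_{d-1}(V(\C))=0$ since $V$ is smooth and affine. This gives a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
0&\to&H_d(V(\R))&\to&H_d(U(\R))&\to&H_{d-1}(Z(\R))&\to&0\\
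&&\downarrow&&\downarrow&&\downarrow\\
0&\to&K(V)&\to&K(U)&\xrightarrow{\ \partial\ }&K(Z)&\to&0 .
\end{array}
\]
For the lower left zero we use that $H_d(Z(\C))$ has negative weights, as $d>\dim Z$. In particular $\partial R(U)=R(Z)$.

Let $\xi\in K(U)$ restrict into $R(U')$ for a dense open $U'\subseteq U$, and let $F$ be the closure of $U\setminus U'$ in $V$. Then $Z\setminus F$ is dense in $Z$, and it is the complement of $U'$ in $V\setminus F$. Boundary maps commute with restriction, so $\partial\xi$ is generically real and hence lies in $R(Z)$. Choose $\rho\in R(U)$ with $\partial\rho=\partial\xi$. Then $\xi-\rho$ is a generically real class of $K(V)$, so it lies in $R(V)$. Thus $\xi\in R(U)$, and $U$ is admissible.

Finally, the classes in $R(U)\cap K(V)$ are generically real, so this intersection is $R(V)$. Hence $0\to R(V)\to R(U)\to R(Z)\to0$ is exact.
\end{proof}

By induction, the complement of finitely many real hyperplanes in an affine space is admissible with $\delta=0$.

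\begin{proposition}\label{prop:add}
Let $4\le n\le7$, let $S\subseteq\cX_n$ be an admissible subvariety with $\delta(S)=0$, and let $S^+\subseteq\cX_{n+1}$ be its preimage. For a triple $\tau$ of disjoint secants let $S_\tau\subseteq S$ be the locus where they concur. Suppose that each $S_\tau$ is either $S$ or an admissible divisor. Then $S^+$ is admissible, and
\[
\delta(S^+)=\sum_{\tau:\ S_\tau\ne S}\delta(S_\tau).
\]
\end{proposition}

\begin{proof}
Number the secants $\ell_1=P_1P_2,\ell_2,\ell_3,\dots$ and regard them as families over $S$. Put $\ell_1$ at infinity, with $P_1,P_2$ as the directions of the axes. We obtain $S^+$ from $S\times\A^2$ by removing in turn the divisors $Z_i=\ell_i\setminus\bigcup_{j<i}\ell_j$ for $i\ge2$. One of the two affine coordinates identifies $\ell_i\setminus\ell_1$ with $S\times\A^1$. We obtain $Z_i$ from it by removing in turn the divisors
\[
Z_{ij}=(\ell_i\cap\ell_j)\setminus\textstyle\bigcup_{k<j}\ell_k,\qquad 1<j<i .
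\]
If $\ell_i$ and $\ell_j$ share a marked point, then $Z_{ij}$ is empty or a copy of $S$. Otherwise it is a copy of $S$ minus the loci $S_\tau$ with $\tau=\{\ell_i,\ell_j,\ell_k\}$ and $k<j$. These loci are pairwise disjoint, because for $n\le7$ any two choices of $\ell_k$ meet in a marked point. If one of them is $S$, then there is no other, and $Z_{ij}$ is empty. Every triple $\tau$ belongs to exactly one pair $(i,j)$. The claim follows by applying Lemma~\ref{lem:delres} to each removal.
\end{proof}

\subsection{Seven and eight points}

It remains to insert the loci found in Section~\ref{sec:eight}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The space $\cX_4$ is a point, and there are no triples of disjoint secants for $n\le5$. By Proposition~\ref{prop:add}, $\cX_5$ and $\cX_6$ are admissible with $\delta=0$. The loci of concurrence in $\cX_6$ are copies of $D$, which is a complement of real hyperplanes by \eqref{eq:chart}. So $\cX_7$ is admissible with $\delta=0$. This proves the theorem for $n=6,7$.

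By Lemma~\ref{lem:D}, the proper loci of concurrence in $D$ are six planes and eight copies of $J$. The planes are again complements of real hyperplanes. By \eqref{eq:Jchart}, we obtain $J$ from $(\A^1\setminus\{0,1\})^2$ by removing a copy of $\A^1\setminus\{0,1\}$, and then a second copy that lacks a pair of conjugate points. So $J$ is admissible with $\delta(J)=2$, and $D^+$ is admissible with $\delta(D^+)=16$. The loci of concurrence in $\cX_7$ are $105$ copies of $D^+$. Hence $\delta(\cX_8)=105\cdot16=1680$.
\end{proof}

\section{Positive genus from ten points on}\label{sec:ten}

By \eqref{eq:genus}, the complement of a smooth divisor $Z$ in a smooth affine variety has genus at least $g(Z)$. As in \cite[\S5]{KL}, we apply this to one collinearity at a time.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Label ten points by the elements of $\Z/11$ other than $5$. We list the eleven triples with sum zero as
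\begin{gather*}
\{1,-1,0\},\ \{2,-2,0\},\ \{1,2,-3\},\ \{-1,-2,3\},\ \{0,-3,3\},\ \{1,3,-4\},\\
\{-1,-3,4\},\ \{0,-4,4\},\ \{1,4,-5\},\ \{2,3,-5\},\ \{-2,-4,-5\}.
\end{gather*}
Fix the frame $P_{\pm1}=(1,0,\pm1)$, $P_{\pm2}=(0,1,\pm1)$. Let $U_k$ be the space of configurations whose collinear triples are exactly the first $k$ of the list, and put $V_k=U_k\cup U_{k+1}$. These varieties are affine, and $U_0=\cX_{10}$. The first ten equations put each of $P_0,P_{-3},P_3,P_{-4},P_4,P_{-5}$ on one line, or on two distinct lines, through earlier points. So their Jacobian is block triangular of full rank. Hence $V_0,\dots,V_{10}$ are smooth, and $U_{k+1}$ is a smooth divisor in $V_k$ for $k\le9$.

The surface $V_{10}$ is open in the $(\mu,\tau)$-plane, where
\[
P_{\mp3}=(1,\mu,\pm(1+\mu)),\qquad P_{\pm4}=(1+\tau,\mu,\pm(1+\mu-\tau)).
\]
The last equation says that the lines $P_1P_4$, $P_2P_3$ and $P_{-2}P_{-4}$ concur. It reads
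\[
(\tau+1)\mu^2-(\tau^2-1)\mu-\tau^2=0 .
\]
Its discriminant in $\mu$ is $(\tau+1)(\tau^3+3\tau^2-\tau+1)$, which has four distinct roots. So this plane cubic has genus one and is smooth. Its open subset $U_{11}$ is nonempty, since the multiples of a point of order $11$ on a plane elliptic curve give such a configuration. Therefore
\[
g(\cX_{10})=g(U_0)\ge g(U_1)\ge\dots\ge g(U_{11})=1 .
\]

To add a point, let $W\to\cX_n$ have as its fiber the line $P_1P_2$ minus the secants that do not contain $P_1$. Let $Z\subset W$ be the complement of the section $P_1$. Then $W$ and $\cX_{n+1}\cup Z$ are smooth and affine, and they contain the smooth divisors $\cX_n$ and $Z$. So $g(\cX_{n+1})\ge g(Z)\ge g(\cX_n)$.
\end{proof}

\end{document}
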